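# Cut to the chase: Pairwise comparisons with finite-sample FDR control and the power of Benjamini–Hochberg

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the comparison of all pairs among $k$ normal means when a direction is reported for every discovery and the false discovery rate (FDR) must be controlled. The Benjamini–Hochberg (BH) procedure is routinely used for this purpose, although its validity in this setting is a conjecture. Valid alternatives exist, but to our knowledge none has been shown to retain its power. We show that a deterministic procedure, built on e-values and on cuts in the graph of significant comparisons, has both properties. It controls the directional FDR for all group sizes, means and degrees of freedom. On every data set it reports all discoveries of BH at one third of the level, and this constant is optimal in a natural class of procedures. As $k$ grows, it misses a vanishing fraction of the BH discoveries when signals are dense. In balanced designs the same holds uniformly over all mean vectors, relative to BH at any strictly smaller level. The conjecture for unmodified BH is not resolved here.

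## 1 Introduction

Deciding which of several groups outperform which others is among the oldest problems in multiple testing. Educational surveys, for example, estimate the average achievement in each state, and their readers want to know how every two states compare. Exact ties are hardly plausible there, and the error that matters is a difference reported in the wrong direction. With this application in mind, Williams et al. (1999) recommended applying BH (Benjamini and Hochberg, 1995) at level $\alpha$ to the two-sided $t$-tests. They conjectured that the expected proportion of wrong directions is at most $\alpha/2$.

The obstacle to a proof is visible with three groups. Raising the estimate of the middle group strengthens its comparison with the bottom group and weakens its comparison with the top one. The statistics therefore lack the positive dependence required by Benjamini and Yekutieli (2001), who list pairwise comparisons as an open question. Liu et al. (2017) give an asymptotic answer under conditions on the means. A general theorem on Gaussian tests cannot supply a finite-sample one, since BH can fail for correlated two-sided tests (Dobriban, 2026).

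An investigator who wants a finite-sample guarantee has several options. The correction of Benjamini and Yekutieli (2001) divides $\alpha$ by about $2\log k$. Conditional calibration (Fithian and Lei, 2022) is often much more powerful, but its BH-like version may require randomized pruning. Yekutieli (2008) runs BH on positively dependent subfamilies and pools the results. For pairwise comparisons, the maximal such subfamilies correspond to the exponentially many ways of splitting the groups in two. Nguyen and Fithian (2025) develop this approach for general dependency graphs and refine it by iteration. We know of no result showing that any of these methods comes close to BH in the present problem, or even within a constant factor in the level.

This paper determines how much power a finite-sample guarantee has to cost. We combine Yekutieli's subfamilies with the iteration of Nguyen and Fithian, and call the result CutBH. Those two constructions are theirs, and our proof of validity uses established tools. The main contributions are the power guarantees (Theorems 3 and 5) and the matching impossibility result (Theorem 4). They exploit the fact that significant comparisons form a partial order, together with a theorem of Linial and Shoshani (2025) on cuts in such orders.

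Section 2 states the problem. Section 3 gives a sufficient condition for FDR control in terms of e-values, section 4 defines CutBH, and section 5 studies its power. Proofs are in the appendices.

## 2 Problem statement and notation

We observe independent $X_i\sim N(\mu_i,\sigma^2v_i)$, $i=1,\dots,k$, where the $v_i>0$ are known. In a one-way layout, $1/v_i$ is the size of group $i$. The design is *balanced* if all $v_i$ are equal. We also observe an independent $S^2\sim\sigma^2\chi^2_\nu/\nu$, where $\nu=\infty$ stands for $S=\sigma$.

There are $m=k(k-1)/2$ unordered pairs and $M=2m$ ordered pairs, which we call *edges*. To the edge $e=(i,j)$ correspond the hypothesis $H_e:\mu_i\le\mu_j$ and the statistics
$$
T_e=\frac{X_i-X_j}{S\,s_e},\qquad s_e=\sqrt{v_i+v_j},\qquad p_e=1-F_\nu(T_e),
$$
where $F_\nu$ is Student's distribution function. Reporting $e$ means declaring $\mu_i>\mu_j$. For a reported set $\mathcal R$, let
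$$
\mathrm{FDP}(\mathcal R)=\frac{|\{e\in\mathcal R: H_e\text{ is true}\}|}{|\mathcal R|\vee1},\qquad \mathrm{FDR}=\mathbb E[\mathrm{FDP}(\mathcal R)].
$$
Both ties and wrong directions count as errors. If $m_0$ unordered pairs are tied, the proportion of true hypotheses is $\pi_0=(m+m_0)/M$, which equals $1/2$ in the absence of ties.

Fix $\alpha\in(0,1)$. For real $r\in[0,m]$, define
$$
G_r=\{e:p_e\le\alpha r/M\},\qquad N(r)=|G_r|.
$$
These thresholds are below $1/2$, and $s_{(l,j)}\le s_{(l,i)}+s_{(i,j)}$. Hence every $G_r$ is a strict partial order: it is transitive and has no cycles.

Two-sided BH, with directions read from the data, reports $\mathcal B_\alpha=G_R$, where $R$ is the largest integer $r\le m$ with $N(r)\ge r$. Maximality gives $|\mathcal B_\alpha|=R$. We write $\mathcal B_\beta$ for the BH set at another level $\beta$.

**Goal (Pairwise comparisons at the power of BH).** *Find a deterministic procedure that satisfies $\mathrm{FDR}\le\pi_0\alpha$ for all $k,\mu,v,\sigma,\nu$, runs in polynomial time, and provably reports essentially all discoveries of BH.*

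## 3 Stretching: e-values for pairwise comparisons

Fix $e=(i,j)$, let $\mathbf u_i$ denote the $i$-th coordinate vector, and put
$$
D=\frac{X_i-X_j}{s_e},\qquad Y=X-D\,\frac{v_i\mathbf u_i-v_j\mathbf u_j}{s_e},\qquad U=D^2+\nu S^2 .
$$
The data are determined by $(Y,U,T_e)$, through $S^2=U/(\nu+T_e^2)$ and $D=ST_e$. When $\nu=\infty$ we omit $U$. Conditioning on $(Y,U)$ is the device used for $t$-tests by Fithian and Lei (2022).

To *stretch* $e$ is to increase $T_e$ from a positive value while holding $(Y,U)$ fixed. This raises $X_i$, lowers $X_j$, leaves the other estimates unchanged, and does not increase $S$.

The edges *in conflict* with $e$ are those that enter $i$ or leave $j$. We denote them by $Q(e)$ and write $G^e=G\setminus Q(e)$. The numerator of $T_f$ does not decrease under stretching when $f\notin Q(e)$. Therefore
$$
\text{stretching } e\text{ can only enlarge } G_r^e,\text{ for every } r. \tag{1}
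$$

We call a procedure *stretch-monotone at level $\alpha$* if it reports $\mathcal R=\{e:r_e>0\}$ for statistics $r_e\in\{0,1,\dots,m\}$ with two properties:

* **(S1)** If $r_e>0$, then $p_e\le\alpha r_e/M$ and $r_e\le|\mathcal R|$.
* **(S2)** Stretching $e$ does not decrease $r_e$.

These are versions of the self-consistency and dependency control conditions of Blanchard and Roquain (2008).

**Theorem 1.** *For a stretch-monotone procedure, set $E_e=M/(\alpha r_e)$ if $r_e>0$ and $E_e=0$ otherwise. Then $E_e$ is an e-value: $\mathbb E[E_e]\le1$ whenever $H_e$ is true. Consequently, $\mathrm{FDR}\le\pi_0\alpha$.*

The proof is in appendix A. Its last step is the argument of Wang and Ramdas (2022) for self-consistent sets of e-values.

## 4 CutBH: self-consistent cuts and their refinement

Like Gablenz and Sabatti (2023), we search for self-consistent sets under a structural constraint. Here the constraint excludes conflicts. For a set of edges $G$ and a set of groups $H$, define the *cut*
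$$
\delta_G(H)=\{(a,b)\in G:a\in H,\ b\notin H\}.
$$
For $e=(i,j)$, let
$$
c_e(G)=\max\{|\delta_G(H)|:i\in H,\ j\notin H\}.
$$
No cut in this maximum meets $Q(e)$. For a nested family $\mathbf G=(G_r)$, we write $\mathbf G^e=(G_r^e)$ and call this operation *masking* by $e$.

**Procedure 1 (CutBH).** *Given a nested family $\mathbf G$ of strict partial orders, define $\mathcal C^L(\mathbf G)=\{e:r^L_e(\mathbf G)>0\}$ recursively.*

1. *At depth zero, $r_e^0(\mathbf G)$ is the largest $r\in\{1,\dots,m\}$ such that $e\in G_r$ and $c_e(G_r)\ge r$. It is zero if there is no such $r$.*
2. *At depth $L+1$, let $q=|\{e\}\cup\mathcal C^L(\mathbf G^e)|$. Set $r_e^{L+1}(\mathbf G)=q$ if $e\in G_q$, and zero otherwise.*

*CutBH at level $\alpha$ and depth $L$ reports $\mathcal C^L=\mathcal C^L(\mathbf G)$, for the family of section 2.*

In step 2 we have $q\le m$, because the set being counted contains no two opposite edges. Step 1 is the pooling rule of Yekutieli (2008), and step 2 is the refinement of Nguyen and Fithian (2025).

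**Theorem 2.** *At every depth, CutBH is stretch-monotone, so that $\mathrm{FDR}\le\pi_0\alpha$. Moreover,*
$$
\mathcal C^0\subseteq\mathcal C^1\subseteq\cdots\subseteq\mathcal B_\alpha,
$$
*and $\mathcal C^0$ is transitive. Once BH has been run, $\mathcal C^L$ can be computed in $O(k|\mathcal B_\alpha|^{L+2})$ operations for fixed $L$.*

The proof is in appendix B.

**Remark 1.** Without ties the bound is $\alpha/2$, the value conjectured for BH. If only tied pairs count as errors, the same proof gives $\alpha m_0/m$.

**Remark 2.** Take $k=6$, $\alpha=0.05$, $\nu=\infty$, $\sigma s_e=1$ and $X=(4.8,4.8,2.4,2.4,0,0)$. Four edges have $T_e=4.8$, and eight have $T_e=2.4$ and $p_e\approx0.0082$. BH reports all twelve, while the Benjamini–Yekutieli correction leaves four. The cuts below the top two groups and below the top four groups each have eight edges, and $8\alpha/M\approx0.0133$. Thus CutBH reports all twelve at depth zero.

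## 5 The power of CutBH

### 5.1 Guarantees on every data set

A *chain* is a pair of edges $(l,i),(i,j)$.

**Theorem 3.** *The following hold for every design and every data set.*

1. *$\mathcal B_{\alpha/3}\subseteq\mathcal C^0$.*
2. *If $\eta\in(0,1)$, $\beta=(1-\eta)\alpha/2$ and $|\mathcal B_\beta|\ge(k-2)/\eta$, then $\mathcal B_\beta\subseteq\mathcal C^0$.*
3. *If $\mathcal B_\alpha$ has no chain, then $\mathcal C^0=\mathcal B_\alpha$. In a balanced design this is the case whenever $|\mathcal B_\alpha|<k$.*

The first statement replaces the harmonic factor $\sum_{r\le m}1/r$ by 3, which is smaller for all $k\ge6$. The last one also says something about BH itself:
$$
\mathbb E\big[\mathrm{FDP}(\mathcal B_\alpha)\mathbf 1\{\mathcal B_\alpha\text{ has no chain}\}\big]\le\pi_0\alpha .
$$

No procedure covered by Theorem 1 improves on the factor 3.

**Theorem 4.** *Let $\alpha\in(0,1)$ and $c\in(1/3,1]$. There is a design with known variance, and a nonempty open set of data, on which every procedure that is stretch-monotone at level $\alpha$ omits an edge of $\mathcal B_{c\alpha}$.*

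Both theorems are proved in appendix C.

### 5.2 The loss vanishes with many groups

The data in Theorem 4 place many statistics almost exactly at a critical value. Gaussian noise typically spreads them out, and the refinement then recovers what depth zero has lost. We measure the loss relative to BH at level $\beta$ by
$$
\mathrm{Loss}_L(\beta)=\mathbb E\left[\frac{|\mathcal B_\beta\setminus\mathcal C^L|}{|\mathcal B_\beta|\vee1}\right].
$$

**Theorem 5.** *Fix $\alpha\in(0,1)$ and $\varepsilon>0$, and suppose $\nu\ge k$.*

1. *For every $\eta>0$ there are $L$ and $k_0$ with the following property. If $k\ge k_0$ and at least $\eta m$ pairs satisfy $|\mu_i-\mu_j|\ge\eta\sigma s_{(i,j)}$, then $\mathrm{Loss}_L(\alpha)\le\varepsilon$, whatever the design.*
2. *For every $\beta\in(0,\alpha)$ there are $L$ and $k_0$ such that, in all balanced designs with $k\ge k_0$,*
$$
\sup_{\mu\in\mathbb R^k,\ \sigma>0}\mathrm{Loss}_L(\beta)\le\varepsilon .
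$$

The proof is in appendix D. The condition $\nu\ge k$ holds as soon as each group has two observations. The depth does not depend on $k$, so the running time is polynomial for each prescribed loss. The second statement covers sparse, weak and heterogeneous signals alike.

## 6 Conclusion

Finite-sample control of the directional FDR for all pairwise comparisons never needs to cost more than a factor 3 in the BH level. Asymptotically it need cost nothing, both for dense signals in any design and for arbitrary signals in balanced designs, in the sense of Theorem 5.

Three limitations remain. We have not shown that unmodified BH controls the FDR, and Theorem 4 shows that stretch-monotonicity cannot establish this. We have not quantified $k_0$. Finally, for sparse signals in unbalanced designs, our only power guarantee is Theorem 3.

## Appendix A: Proof of Theorem 1

Suppose $H_e$ is true, and let $d=(\mu_i-\mu_j)/s_e\le0$. The vector $Y$ is the residual of $X$ after regression on $D$, so it is independent of $(D,S)$.

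When $d=0$, the statistic $T_e$ has distribution $F_\nu$ and is independent of $U$. For general $d\le0$, the density of $(D,S)$ is multiplied by a constant times $\exp(dD/\sigma^2)$. Given $U$, this factor is nonincreasing in $T_e$. Hence
$$
\mathbb P(p_e\le u\mid Y,U)\le u\qquad\text{for all }u\in[0,1]. \tag{2}
$$

Fix $(Y,U)$ and regard $r_e$ as a function of $T_e$. If this function vanishes identically, so does $E_e$. Otherwise let $\rho$ be its least positive value, attained at $T_e=t_0$. By (S1), $r_e>0$ requires $T_e>0$.

If $r_e=\rho$, then $p_e\le\alpha\rho/M$ by (S1). If $r_e>\rho$, then $T_e>t_0$ by (S2), so again $p_e\le\alpha\rho/M$. Therefore
$$
E_e\le\frac{M}{\alpha\rho}\,\mathbf 1\{p_e\le\alpha\rho/M\},
$$
and (2) gives $\mathbb E[E_e\mid Y,U]\le1$.

Finally, (S1) gives $\mathbf 1\{e\in\mathcal R\}/(|\mathcal R|\vee1)\le\alpha E_e/M$. Summing over the $\pi_0M$ true hypotheses and taking expectations completes the proof. ∎

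## Appendix B: Cuts in partial orders and proof of Theorem 2

Let $G$ be a strict partial order, with out-degrees $d^+$ and in-degrees $d^-$. We use the following result.

> **Linial and Shoshani (2025, Theorem 1.1).** Every finite strict partial order $G$ has a cut with $|\delta_G(H)|\ge|G|/2$.

**Lemma S.1.**

1. *If $(a,b)\in G$, $b\in H$ and $a\notin H$, then replacing $b$ by $a$ in $H$ does not decrease $|\delta_G(H)|$.*
2. *The largest cut of $G$ has size $\sum_x(d^+(x)-d^-(x))_+$.*
3. *$G^e$ is a strict partial order, and $c_e(G)$ is the size of its largest cut.*

*Proof.* For the first claim, map each edge $(b,x)$ of the old cut to $(a,x)$, map each edge $(x,a)$ to $(x,b)$, and fix the other edges. Since $G$ is transitive and $(b,a)\notin G$, this is an injection into the new cut.

For the second claim, we have
$$
|\delta_G(H)|-|\delta_G(H^c)|=\sum_{x\in H}\big(d^+(x)-d^-(x)\big). \tag{3}
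$$
Taking $H=\{x:d^+(x)>d^-(x)\}$ gives the lower bound. For the upper bound, start from a largest cut and repeat the replacement of the first claim. Each replacement increases $\sum_{x\in H}d^+(x)$, so the process ends. At that point $\delta_G(H^c)$ is empty, and (3) applies.

For the third claim, let $e=(i,j)$. An edge $(a,b)\in G$ lies in $G^e$ exactly when $a\ne j$ and $b\ne i$, so $G^e$ is transitive. No edge of $G^e$ enters $i$ or leaves $j$. Thus some largest cut of $G^e$ has $i\in H$ and $j\notin H$, and for such $H$ the cuts of $G$ and $G^e$ coincide. ∎

Linial and Shoshani also show that a largest cut can be found in linear time, as the second claim makes explicit.

*Proof of Theorem 2.*

**Condition (S2).** Induction on $L$ shows that $r_e^L(\mathbf G)$ does not decrease when the sets $G_r$ are enlarged. The definitions also give $r_e^L(\mathbf G)=r_e^L(\mathbf G^e)$. Together with (1), this proves (S2).

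**Nesting.** Let $r=r_e^0(\mathbf G)>0$, and take a cut of $G_r$ that contains $e$ and has at least $r$ edges. This cut avoids $Q(e)$, so all its edges belong to $\mathcal C^0(\mathbf G^e)$. Hence $q\ge r$ in step 2, and $e\in\mathcal C^1(\mathbf G)$. The inclusions at greater depths follow by induction from step 2.

**Condition (S1).** The bound on $p_e$ is part of the definition. At depth zero, the cut just considered shows $r_e^0\le|\mathcal C^0|$. If $e\in\mathcal C^{L+1}$, then
$$
\{e\}\cup\mathcal C^L(\mathbf G^e)\subseteq\{e\}\cup\mathcal C^L\subseteq\mathcal C^{L+1},
$$
so $r_e^{L+1}\le|\mathcal C^{L+1}|$. This proves (S1). It follows that $\mathcal C^L\subseteq G_{|\mathcal C^L|}$, and hence that $\mathcal C^L\subseteq\mathcal B_\alpha$.

**Transitivity.** Let $(l,i),(i,j)\in\mathcal C^0$, and let $r$ be the larger of their two values of $r^0$. Both edges lie in $G_r$, and so does $(l,j)$. One of the two belongs to a cut $\delta_{G_r}(H)$ of size at least $r$. If it is $(i,j)$ and $l\notin H$, replace $i$ by $l$. If it is $(l,i)$ and $j\in H$, replace $j$ by $i$. By Lemma S.1, we obtain in all cases a cut of size at least $r$ that contains $(l,j)$.

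**Computation.** Put $R=|\mathcal B_\alpha|$. Every set in the recursion lies in $\mathcal B_\alpha$, so only $R$ edges and $R$ values of $r$ need to be examined. Given the degrees of $G_r$, Lemma S.1 evaluates $c_e(G_r)$ in $O(k)$ operations. Depth zero thus costs $O(kR^2)$, and each further depth multiplies the cost by $O(R)$. ∎

## Appendix C: Proofs of Theorems 3 and 4

**Lemma S.2.** *Every edge $e$ of a strict partial order $G$ on $k$ groups satisfies*
$$
c_e(G)\ge\max\left\{\frac{|G|+1}{3},\ \frac{|G|-(k-2)}{2}\right\}.
$$

*Proof.* Let $e=(i,j)$, $A=\{l:(l,i)\in G\}$ and $B=\{l:(j,l)\in G\}$. These sets are disjoint and exclude $i$ and $j$. Hence $b=|G\cap Q(e)|=|A|+|B|\le k-2$.

Applying the Linial–Shoshani theorem to $G^e$ gives
$$
2c_e(G)\ge|G|-b.
$$
The cut defined by $H=A\cup\{i\}$ contains $e$, the edges from $A$ to $j$, and the edges from $i$ to $B$. Thus
$$
c_e(G)\ge b+1.
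$$
The sum of these inequalities gives the first bound. The first inequality, with $b\le k-2$, gives the second. ∎

*Proof of Theorem 3.* Let $e\in\mathcal B_\beta$ and $r=c_e(\mathcal B_\beta)$. If $\alpha r\ge\beta|\mathcal B_\beta|$, then $\mathcal B_\beta\subseteq G_r$. In that case $c_e(G_r)\ge r$, and $e\in\mathcal C^0$. Lemma S.2 verifies this condition in each of the first two statements.

If $\mathcal B_\alpha$ has no chain, it is itself a cut: take $H$ to be the set of starting points of its edges. Hence $\mathcal B_\alpha\subseteq\mathcal C^0$.

In a balanced design, a nonempty $\mathcal B_\alpha$ has the form $\{(a,b):X_a-X_b\ge w\}$ with $w>0$. A chain $(l,i),(i,j)$ gives three edges and forces $X_l-X_j\ge2w$. Each of the other $k-3$ estimates is then at distance at least $w$ from $X_l$ or from $X_j$. Thus $|\mathcal B_\alpha|\ge k$. ∎

*Proof of Theorem 4.* Take $k=n+3$ groups $l,i,j,x_1,\dots,x_n$, with $\sigma=1$. Write $\bar\Phi$ for the standard normal tail, and put
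$$
t=\bar\Phi^{-1}\!\left(\frac{\alpha(n+4)}M\right),\qquad
t'=\bar\Phi^{-1}\!\left(\frac{\alpha(2n+3)}M\right),\qquad
\gamma=\tfrac12\bar\Phi^{-1}(\alpha/2).
$$
As $n\to\infty$, we have $t\to\infty$ and $t-t'\to0$. Fix $n$ so large that $0<t-\gamma<t'$ and $n+4<c(3n+1)$.

Let $v_x=1$ for $x\in\{x_1,\dots,x_n\}$, let $v_i=\zeta$, and let $v_l=v_j=\zeta^2$. Start from
$$
X_l=t,\qquad X_x=0,\qquad X_i=-t,\qquad X_j=-t-ts_{(i,j)}.
$$
Below, $o(1)$ refers to $\zeta\to0$. We use finitely many strict inequalities. They hold for a small fixed $\zeta$, and they persist in a neighborhood of these data.

The $3n+1$ edges $(l,x)$, $(x,i)$, $(x,j)$ and $(i,j)$ have statistics $t+o(1)$. By the choice of $n$, they all lie in $\mathcal B_{c\alpha}$.

Suppose that a stretch-monotone procedure reports $(i,j)$. Its p-value exceeds $\alpha(n+3)/M$, so $r_{(i,j)}\ge n+4$. Stretch this edge until $X_i=0$. This moves $X_j$ by $o(1)$, and by (S1) and (S2) the procedure now has $|\mathcal R|\ge n+4$.

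We have reached a configuration with the following properties:

* $X_l=t$, $X_i=0$ and $X_j=-t+o(1)$;
* every $X_x$ is $0$ or $\gamma$;
* $|\mathcal R|\ge n+4$.

In any such configuration, the only edges that can have $p_e\le\alpha/2$ are the $2n$ edges $(l,x),(x,j)$ and three edges among $l,i,j$. By (S1), $|\mathcal R|\le2n+3$, and so every reported edge has $T_e\ge t'$.

Since $|\mathcal R|\ge n+4$, there is an $x$ for which both $(l,x)$ and $(x,j)$ are reported. Since $t-\gamma<t'$, it has $X_x=0$. Then $T_{(x,j)}=t+o(1)$, which forces $r_{(x,j)}\ge n+4$.

Stretch $(x,j)$ until $X_x=\gamma$. The three properties still hold, and one fewer $X_x$ is zero. This step cannot be performed $n+1$ times, which is a contradiction. ∎

## Appendix D: Proof of Theorem 5

### D.1 A deterministic bound for the refinement

**Lemma S.3.** *Let $\rho\le m$ and $F\subseteq G_\rho$, and suppose $|Q(e)\cap G_\rho|\le\Delta$ for every $e\in F$. Write $n(r)=|F\cap G_r|$. If real numbers $r_0,\dots,r_L\in(0,\rho]$ satisfy*
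$$
n(r_0)\ge3r_0+L\Delta,\qquad n(r_s)\ge r_{s+1}+L\Delta\quad(0\le s<L),
$$
*then $F\cap G_{r_L}\subseteq\mathcal C^L$.*

*Proof.* We show by induction on $s$ that $F\cap G'_{r_s}\subseteq\mathcal C^s(\mathbf G')$ whenever $\mathbf G'$ is obtained from $\mathbf G$ by masking by at most $L-s$ edges of $F$. At every $r\le\rho$, these maskings remove at most $L\Delta$ edges.

For $s=0$, let $e\in G'_{r_0}$ and $r=c_e(G'_{r_0})$. Lemma S.2 gives $r\ge(n(r_0)-L\Delta)/3\ge r_0$. Hence $e\in G'_r$ and $c_e(G'_r)\ge r$, as required.

For the step from $s$ to $s+1$, let $e\in F\cap G'_{r_{s+1}}$. The induction hypothesis applies to $(\mathbf G')^e$ and gives
$$
|\mathcal C^s((\mathbf G')^e)|\ge n(r_s)-L\Delta\ge r_{s+1}.
$$
Thus $e\in\mathcal C^{s+1}(\mathbf G')$. ∎

### D.2 Reduction to two cases

If either statement of Theorem 5 failed, there would be a sequence of problems satisfying its assumptions, with $k\to\infty$, $L\to\infty$, and loss greater than $\varepsilon$. Passing to a subsequence, we may assume that the empirical distribution of the $m$ numbers $|\mu_i-\mu_j|/(\sigma s_{(i,j)})$ converges to a law $\Pi$ on $[0,\infty]$.

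For $Z\sim N(0,1)$, define
$$
h_d(u)=\mathbb P\big(|Z+d|\ge\bar\Phi^{-1}(u/2)\big),\qquad h_\infty=1,\qquad g(x)=\int h_d(\alpha x)\,\Pi(\mathrm dd).
$$
For finite $d$, we have $h_d'(u)=\exp(-d^2/2)\cosh(d\,\bar\Phi^{-1}(u/2))$. Thus $h_d$ is concave, and $h_d(u)/u\to\infty$ as $u\downarrow0$ when $d>0$. In particular, $g$ is continuous, nondecreasing and concave on $(0,1]$.

For fixed $w>0$, the number of pairs with $|X_i-X_j|\ge w\sigma s_{(i,j)}$ has variance at most $2km$, because disjoint pairs are independent. Also, $S/\sigma\to1$ in probability and $F_\nu$ converges to the normal distribution function. By monotonicity and continuity,
$$
N(xm)/m\to g(x)\quad\text{in probability, uniformly on compact subsets of }(0,1]. \tag{4}
$$

We distinguish whether or not $\Pi$ is concentrated at zero. Under the assumptions of the first statement of Theorem 5, it is not.

### D.3 The case $\Pi(\{0\})<1$

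By Fatou's lemma, $g(x)/x\to\infty$ as $x\downarrow0$. Since $g$ is concave and $g(1)\le1$, it has a unique fixed point $x^*\in(0,1]$, with $g(x)>x$ below it and $g(x)<x$ above it. By (4),
$$
|\mathcal B_\alpha|/m\le x^*+o_P(1).
$$

Choose $x_0$ with $g(x_0)>3x_0$, and set $x_{s+1}=(x_s+g(x_s))/2$. Then $x_s\uparrow x^*$ and $g(x_s)>x_{s+1}$.

Fix a depth $\ell$, and take $\rho=m$, $F=G_m$, $\Delta=2k$ and $r_s=x_sm$ in Lemma S.3. By (4), its conditions hold with probability tending to one. Since eventually $L\ge\ell$, we get $|\mathcal C^L|/m\ge g(x_\ell)-o_P(1)$. As $\ell$ is arbitrary and $\mathcal C^L\subseteq\mathcal B_\alpha$,
$$
|\mathcal B_\alpha\setminus\mathcal C^L|=o_P(m).
$$

For any $\beta\le\alpha$ there is an $x>0$ with $g(\beta x/\alpha)>x$. By (4), $|\mathcal B_\beta|\ge xm$ with probability tending to one. Hence $\mathrm{Loss}_L(\beta)\to0$, a contradiction.

### D.4 The case $\Pi(\{0\})=1$

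Here the design is balanced and $\beta<\alpha$. We rescale so that $\sigma s_e=1$, which gives each $X_i$ variance $1/2$. Put
$$
\theta=\alpha/\beta-1,\qquad R=|\mathcal B_\beta|,\qquad \rho=R/(1+\theta).
$$
Then $\mathcal B_\beta=G_\rho$ and $N(\rho)=(1+\theta)\rho$. There is no loss when $R=0$, so we consider $R>0$.

Since $g(x)=\alpha x$, (4) provides constants $\varepsilon_k\to0$ such that $R\le\varepsilon_km$ with probability tending to one. We work on that event. Fix $\eta\in(0,\varepsilon)$ with $(1-\eta)(1+\theta)\ge1$, and let $\lambda=\eta/32$.

Write $G_r=\{(i,j):X_i-X_j\ge w_r\}$, where $w_r=(S/\sigma)F_\nu^{-1}(1-\alpha r/M)$. Let $\tilde x$ be a median of $X_1,\dots,X_k$, and define the set of outliers
$$
O=\{i:|X_i-\tilde x|\ge w_\rho\}.
$$
Each outlier meets at least $k/2$ edges of $G_\rho$, so $|O|\le4R/k$.

**Step 1: few outliers.** An edge of $G_\rho$ that meets no outlier starts above $\tilde x$ and ends below it. All such edges therefore lie in one cut. If $k|O|\le\eta R$, this cut has at least $(1-\eta)R\ge\rho$ edges, so it is contained in $\mathcal C^0$. At most a fraction $\eta$ of $\mathcal B_\beta$ is then missed.

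From now on assume $k|O|>\eta R$. In particular, $O$ is nonempty and $R\ge k/2$.

**Step 2: most edges have few conflicts.** Consider degrees in $G_\rho$. If $X_i\ge\tilde x$, every edge entering $i$ starts at an outlier. Otherwise, every edge leaving $i$ ends at one. Hence $\min\{d^+(i),d^-(i)\}\le|O|$, and
$$
\sum_{e\in G_\rho}|Q(e)\cap G_\rho|=2\sum_i d^+(i)d^-(i)\le4|O|R\le16R^2/k.
$$
Let $\Delta=R/\sqrt k$ and $F=\{e\in G_\rho:|Q(e)\cap G_\rho|\le\Delta\}$. Markov's inequality gives
$$
|G_\rho\setminus F|\le16R/\sqrt k. \tag{5}
$$

**Step 3: approximate concavity.** We show that, uniformly on $[\lambda\rho,\rho]$, the function $N$ is within $o_P(1)\rho$ of a concave function.

Fix $\xi\in(0,\lambda/300)$. Let $z_r=\bar\Phi^{-1}(\alpha r/M)$, and let $N_0(r)$ count the pairs with $|X_i-X_j|\ge z_r$.

Wallace (1959) shows that positive normal and Student quantiles $z,t$ of the same order satisfy
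$$
(\nu-\tfrac12)\log(1+t^2/\nu)\le z^2\le\nu\log(1+t^2/\nu).
$$
For $r\ge1$ we have $z_r=O(\sqrt{\log k})$. Since $\nu\ge k$, it follows that $w_r-z_r=O_P(\sqrt{(\log k)/k})$ uniformly. On the other hand, the normal hazard rate at $z\ge0$ is at most $z+1$. Multiplying $r$ by $1\pm\xi$ therefore changes $z_r$ by at least a constant times $1/\sqrt{\log k}$. Thus, with probability tending to one,
$$
z_{(1+\xi)r}\le w_r\le z_{(1-\xi)r}\qquad\text{for all }1\le r\le m/2. \tag{6}
$$

Let $a$ range over the powers of two in $[k/(2+2\theta),\,2\varepsilon_km]$. For $r\in[\lambda a/4,2a]$, put
$$
W_a(r)=N_0(r)-N_0(\lambda a/4),\qquad y_a(r)=\mathbb E[W_a(r)],\qquad A_a=y_a(2a).
$$
The function $y_a$ is nondecreasing and concave, because each $h_d$ is. Since $\varepsilon_k\to0$,
$$
\gamma_k=\max_a\,(z_{\lambda a/4}-z_{2a})\to0 .
$$

The variable $W_a(r)$ counts the pairs whose absolute difference lies in an interval of length at most $\gamma_k$. Given the two estimates of one pair, each of the fewer than $2k$ pairs that overlap it is counted with probability at most $2\gamma_k$. Hence $\operatorname{Var}W_a(r)\le A_a(1+4k\gamma_k)$, and
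$$
\mathbb P\big(|W_a(r)-y_a(r)|>\xi(a+A_a)\big)\le\frac{1+4k\gamma_k}{\xi^2a}.
$$
Sum this bound over $a$ and over the at most $2/\xi$ multiples $r$ of $\xi a$ in $[\lambda a/4,2a]$. The total is $O(1/k+\gamma_k)\to0$, so we may assume that none of these deviations occurs.

Now choose $a$ with $a/2<\rho\le a$. By concavity, $y_a$ has slope at most $12A_a/(\lambda a)$ on $[\lambda a/3,2a]$. For $r\in[\lambda\rho,\rho]$, (6) places $N(r)$ between the values of $N_0$ at two grid points within $2\xi a$ of $r$. Therefore
$$
|N(r)-N_0(\lambda a/4)-y_a(r)|\le25\,\xi\,(a+A_a)/\lambda. \tag{7}
$$

Concavity also gives $y_a(\rho)\ge A_a/6$. Using (7) at $r=\rho$, we obtain
$$
A_a/6\le(1+\theta)a+(a+A_a)/12,
$$
so $a+A_a\le28(1+\theta)\rho$. The error in (7) is thus at most $700(1+\theta)\xi\rho/\lambda$. Since $\xi$ is arbitrary, the claim follows.

**Step 4: the refinement can start.** The expected number of pairs with $|X_i-X_j|\le2\gamma_k$ is at most $2\gamma_km$. By Markov's inequality, with probability tending to one at most $k/4$ estimates lie within $\gamma_k$ of $\tilde x$.

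By (6), $w_{\lambda\rho}\le w_\rho+\gamma_k$. Each outlier then meets at least $k/4$ edges of $G_{\lambda\rho}$, so
$$
N(\lambda\rho)\ge k|O|/8\ge\eta R/8\ge4\lambda\rho. \tag{8}
$$

**Step 5: conclusion.** Let $\kappa=\min\{\lambda,\theta/2\}$. By (8) and the identity $N(\rho)=(1+\theta)\rho$, we have $N(r)-r\ge2\kappa\rho$ at both ends of $[\lambda\rho,\rho]$. Step 3 and (5) then give, uniformly on this interval,
$$
|F\cap G_r|\ge r+(2\kappa-o_P(1))\rho .
$$
Likewise, (5) and (8) give $|F\cap G_{\lambda\rho}|\ge(4\lambda-o(1))\rho$.

Take $\ell=\lceil1/\kappa\rceil$ and $r_s=\min\{1,\lambda+s\kappa\}\rho$, so that $r_\ell=\rho$. Since $\ell\Delta/\rho\to0$, the conditions of Lemma S.3 hold at depth $\ell$ outside an event of vanishing probability. Hence $F\subseteq\mathcal C^\ell\subseteq\mathcal C^L$, and by (5) the missed fraction of $\mathcal B_\beta$ is at most $16/\sqrt k$.

Together with Step 1, this shows $\limsup\mathrm{Loss}_L(\beta)\le\eta<\varepsilon$, a contradiction. ∎
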